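# The frog model on the $d$-ary tree turns recurrent at density $d/e$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the frog model on the rooted $d$-ary tree, with a Poisson number of frogs per site, has critical density $d/e-1/(2e(e-1))+o(1)$. For every $d\ge2$, the critical density lies between $d/e-1$ and $d/e+2$, and the model is transient there.

## 1. Introduction

Let $\mathbb T_d$ be the infinite rooted tree in which every vertex has $d\ge2$ children. The *frog model* starts with one frog awake at the root. The other vertices hold sleeping frogs, whose numbers are independent copies of a random variable $N$ with mean $\mu$. Frogs that are awake perform independent simple random walks and wake all frogs on the vertices they visit. The model is *recurrent* if the root is visited infinitely often and *transient* otherwise. For each law of $N$, one of these alternatives has probability one [HJJ17, Theorem 4].

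For $N\sim\mathrm{Poi}(\mu)$, Hoffman, Johnson and Junge [HJJ16] proved that there is a critical value $\mu_c(d)\in(0,\infty)$ with transience below it and recurrence above it. They asked for its asymptotic behavior. Johnson and Junge [JJ16] found its order by showing that $.24d\le\mu_c(d)\le2.28d$ for large $d$. Later work has treated other trees [MR19a, MR19b] and walks with drift [BJL23], but to our knowledge these bounds have not been improved. We determine the leading constant and the next term.

**Theorem 1.** *As $d\to\infty$,*
$$\mu_c(d)=\frac de-\frac1{2e(e-1)}+O(d^{-1/2}).$$

We also locate the transition on every $d$-ary tree up to an additive constant. Call $N$ *sub-Poisson* if $\mathbf Es^N\le e^{\mu(s-1)}$ for all $s\ge0$. Poisson, binomial and constant random variables are examples.

**Theorem 2.** *Let $d\ge2$. The model is transient if $\mu\le d/e-1$, whatever the law of $N$. It is recurrent if $\mu\ge d/e+2$ and $N$ is sub-Poisson. In particular, $d/e-1\le\mu_c(d)\le d/e+2$.*

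The recurrence half needs some hypothesis on $N$, since there are transient models with arbitrarily large mean [JR19]. The next result settles what happens at the critical point.

**Theorem 3.** *For every $d\ge2$, the model with $N\sim\mathrm{Poi}(\mu_c(d))$ is transient.*

Theorem 1 follows from a more general statement, which shows how the variance of $N$ moves the threshold.

**Theorem 4.** *There is a constant $K_0$ such that the following holds for all large $d$. Let $N$ be sub-Poisson with mean $\mu$ and variance $\sigma^2$, and put*
$$\mu_*=\frac de+\frac{e\sigma^2/d-2+1/e}{2(e-1)^2}.$$
*The model is transient if $\mu\le\mu_*-K_0d^{-1/2}$ and recurrent if $\mu\ge\mu_*+K_0d^{-1/2}$.*

Thus the threshold is about $d/e-0.107$ for Poisson counts and about $d/e-0.276$ for deterministic counts.

Our transience bound also covers one frog per site on $\mathbb T_5$, which was proved in [HJJ17] with computer assistance. We do not settle the one-per-site model on $\mathbb T_3$ or $\mathbb T_4$, and we do not find the exact value of $\mu_c(d)$ for any fixed $d$.

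### Ideas of the proof

The following heuristic explains the constant $1/e$. Suppose that each visited child of a vertex returns $\lambda$ frogs on average, and that the vertex sends about $x$ frogs along each of its edges. A fraction $1-e^{-x}$ of the children are then visited, so
$$x\approx\mu/d+\lambda(1-e^{-x}).$$
The vertex returns $x$ frogs to its own parent, so a finite equilibrium requires $x=\lambda$. This gives $\mu/d=\lambda e^{-\lambda}$, which is solvable exactly when $\mu/d\le1/e$.

For recurrence we use the Poisson bootstrap of [HJJ16, HJJ17, JJ16], in the generating function order of [HJJ17, JJ18]. The one-level operator is the one in [JJ16]. We evaluate it exactly by exploring backwards from the root, using what epidemic theory calls a susceptibility set [BN02]. A many-level version of the bootstrap gives a finite-size criterion for recurrence, and hence Theorem 3.

For transience and for the constant term, we record how many frogs a subtree returns as a function of how many are sent in. These functions satisfy an exact recursion, which we analyze by optional stopping. Similar input–output descriptions are used for activated random walk [BGH18], and our time parametrization resembles constructions for the final size of an epidemic [Sel83, ST85].

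## 2. A criterion for dominating a Poisson law

For random variables with values in $\{0,1,\dots,\infty\}$, write $\succeq$ for stochastic domination. Write $Y\succeq_{\rm pgf}Y'$ if $\mathbf Es^Y\le\mathbf Es^{Y'}$ for all $s\in[0,1)$, where $s^\infty=0$. The first relation implies the second. Part (a) below is the easy analogue of the criterion of [MSH03] used in [JJ16].

**Lemma 5.**

(a) *If $Y$ is a mixture of Poisson laws, then $Y\succeq_{\rm pgf}\mathrm{Poi}(-\log\mathbf P[Y=0])$.*

(b) *Given $\lambda>\lambda'\ge0$, there are $J$ and $\epsilon>0$ with the following property. If $\mathbf P[Y>j]\ge\mathbf P[\mathrm{Poi}(\lambda)>j]-\epsilon$ for all $j\le J$, then $Y\succeq_{\rm pgf}\mathrm{Poi}(\lambda')$.*

*Proof.* If $Y\sim\mathrm{Poi}(U)$, Jensen's inequality gives $\mathbf Ee^{-(1-s)U}\le(\mathbf Ee^{-U})^{1-s}$. This is (a).

For (b), use the identity $(1-\mathbf Es^Y)/(1-s)=\sum_{j\ge0}s^j\mathbf P[Y>j]$. This series for $\mathrm{Poi}(\lambda)$ exceeds the one for $\mathrm{Poi}(\lambda')$ by at least $e^{-\lambda'}-e^{-\lambda}$. Choose $J$ and $\epsilon$ so that $\sum_{j>J}\mathbf P[\mathrm{Poi}(\lambda)>j]+(J+1)\epsilon$ is smaller than this gap. ∎

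## 3. Recurrence

Throughout this section, $C=\mu/(d+1)$.

### 3.1. Setting up the bootstrap

Regard $\mathbb T_d$ as a subtree of the $(d+1)$-regular tree $\widehat{\mathbb T}$. Let $\mathbb T_d(v)$ consist of $v$ and its descendants. A simple random walk on $\widehat{\mathbb T}$ converges to an end. The ray from its starting point to that end is a non-backtracking random walk contained in its range.

A walk *settles* in $\mathbb T_d(v)$ if it eventually stays there. A *confined walk* at $v$ is a simple random walk from $v$ conditioned never to leave $\mathbb T_d(v)$. The conditioning event has probability $1-1/d$.

Fix a nonroot vertex $v$ with parent $\rho$. In the *$v$-process*, there are sleeping frogs only on $\mathbb T_d(v)$, woken frogs walk on $\widehat{\mathbb T}$, and the initial frog performs a confined walk at $v$. We define two counts.

- $W$ is the number of woken frogs that do not settle in $\mathbb T_d(v)$.
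- $V$ is the number of frogs that reach $\rho$ if every frog is stopped on arriving there.

**Lemma 6.**

(a) *$W\succeq\mathrm{Bin}(V,d/(d+1))$.*

(b) *If $W=\infty$ a.s., the frog model is recurrent.*

(c) *If $N$ is Poisson and the frog model is recurrent, then $W=\infty$ a.s.*

*Proof.* (a) Release the frogs stopped at $\rho$. Each independently settles outside $\mathbb T_d(v)$ with probability $d/(d+1)$.

(b) A walk on $\widehat{\mathbb T}$ becomes a walk on $\mathbb T_d$ if we delete its excursions outside $\mathbb T_d$ and continue it independently should it leave for good (see [HJJ17, Proposition 7]). After its last visit to the root, the initial frog performs a confined walk at a child $v$ of the root. Under this coupling, every frog counted by $W$ is woken and visits the root.

(c) With positive probability, the initial frog steps to a child $v$ and stays in $\mathbb T_d(v)$. Hence almost sure recurrence forces $\mathbf P[V=0]=0$.

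Suppose that $\mathbf P[V<\infty]>0$. Then for some finite set of vertices, with positive probability all frogs counted by $V$ start in that set. On this event, deleting the frogs on the set makes $V=0$. Since $\mathbf P[N=0]>0$, we get $\mathbf P[V=0]>0$, a contradiction. So $V=\infty$ a.s., and (a) applies. ∎

Fix $L\ge1$. Count $v$ as generation $0$ of $\mathbb T_d(v)$. Let $I$ be the union of generations $0,\dots,L-1$, and let $D$ be generation $L$. The finite tree on $\{\rho\}\cup I\cup D$ has leaves $\{\rho\}\cup D$.

Given a law $\pi$, consider the following frog model on this finite tree. The counts are independent, distributed as $N$ on $I$ and as $\pi$ on $D$. The initial frog moves straight from $v$ to a fixed $u_0\in D$. Woken frogs perform non-backtracking random walks stopped on arrival at a leaf. Let $\mathcal B_L\pi$ be the law of the number of frogs ending at $\rho$. The operator $\mathcal B_1$ is the operator $\mathcal B$ of [JJ16].

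**Lemma 7.** *The law $\nu$ of $W$ satisfies $\nu\succeq\mathcal B_L\nu$.*

*Proof.* In the $v$-process, a frog has *destination* $u\in D$ if it settles in $\mathbb T_d(u)$. It has destination $\rho$ if it does not settle in $\mathbb T_d(v)$. It visits the whole geodesic to its destination. By symmetry, we may take the initial frog's destination to be $u_0$. The last-exit decomposition gives two facts.

1. If a frog from outside $\mathbb T_d(u)$ settles there, its path from its last entrance onward is a confined walk at $u$, independent of its earlier path. This includes the initial frog.
2. Suppose that a frog from $\mathbb T_d(u)$ does not settle there. Given its path up to its last exit, the rest is a walk from the parent of $u$ conditioned to avoid $u$. Its destination is therefore distributed as the endpoint of a non-backtracking walk from $u$ in the finite tree.

Explore the $v$-process as follows. When a site of $I$ lies on a revealed geodesic, reveal the destinations of its frogs. The first time we find a frog with destination $u\in D$, use its final segment to run a $u$-process, revealing paths only up to their last exit from $\mathbb T_d(u)$. By the first fact, the number of frogs in this process that settle outside $\mathbb T_d(u)$ has law $\nu$, independently of the past. Now reveal their destinations, which are independent and have the required law by the second fact.

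Every frog found in this exploration is woken in the $v$-process. The number found with destination $\rho$ has law $\mathcal B_L\nu$. ∎

Define
$$\Psi_L(\lambda)=e^\lambda\,\mathbf P[Y=0],$$
where $Y\sim\mathcal B_L\mathrm{Poi}(\lambda)$ is computed with $\mathrm{Poi}(\mu)$ counts on $I$.

**Lemma 8.** *Suppose that $N$ is sub-Poisson, that $W\succeq_{\rm pgf}\mathrm{Poi}(\lambda_0)$, and that $\sup_{\lambda\ge\lambda_0}\Psi_L(\lambda)<1$ for some $L$. Then the frog model is recurrent.*

*Proof.* We first check that the finite model is monotone in the pgf order, a case of the comparison theorem of [JJ18]. Mark each frog independently with probability $1-s$. The generating function of the number ending at $\rho$ is the probability that no marked frog is woken and ends at $\rho$.

Condition on the counts, paths and marks at all sites but one. The conditional probability is then $0$, or $1$, or the probability that no frog at the remaining site has its path and mark in a certain fixed set. The last quantity is the generating function of the count at that site, evaluated at a point of $[0,1]$. Replacing the counts one at a time and using Lemma 7, we see that $W\succeq_{\rm pgf}\mathrm{Poi}(\lambda)$ implies $W\succeq_{\rm pgf}Y$, with $Y$ as above.

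The set of woken sites is connected and contains $v$. A frog ending at $\rho$ passes only through ancestors of its starting site, so it wakes nothing new. By Poisson thinning, $Y$ is therefore Poisson conditional on the set of woken sites. Lemma 5(a) gives
$$W\succeq_{\rm pgf}\mathrm{Poi}(\lambda-\log\Psi_L(\lambda)).$$
Iterating from $\lambda_0$ shows that $W=\infty$ a.s., and Lemma 6(b) finishes the proof. ∎

### 3.2. The one-level bootstrap

In this subsection, put $n=d-1$, $z=e^{-C}$ and $q=e^{-\lambda/d}$. Let $U_{(1)}\le\dots\le U_{(j)}$ be the order statistics of $j$ independent uniform variables on $[0,1]$. Set
$$c_j=\mathbf P[U_{(i)}\le1-q^i\text{ for }1\le i\le j],\qquad t_j=\binom njc_j\,q^{j(n-j)},$$
with $c_0=t_0=1$.

**Lemma 9.** $\Psi_1(\lambda)=\sum_{j=0}^nt_jz^{j+1}$.

*Proof.* Consider the $d$ leaves other than $u_0$. Draw an arrow from $u\ne\rho$ to $u'$ if some frog at $u$ would end at $u'$. The arrows are present independently with probability $1-q$. Let $\Sigma$ consist of $\rho$ and the leaves with a directed path to $\rho$. Then $Y=0$ exactly when no frog from $v$ or $u_0$ ends in $\Sigma$. Given $\Sigma$, this has probability $(zq)^{|\Sigma|}$.

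Fix $j$ leaves besides $\rho$, and search among them backwards from $\rho$, examining the arrows into one discovered leaf at each step. Each leaf is discovered at an independent geometric step, which is at most $i$ with probability $1-q^i$. The search finds all $j$ leaves exactly when, for each $i\le j$, it has found at least $i$ by step $i$. This has probability $c_j$. Hence
$$\mathbf P[|\Sigma|=j+1]=\binom njc_j\,q^{(j+1)(n-j)}.$$
Multiply by $e^\lambda(zq)^{j+1}=z^{j+1}q^{j-n}$ and sum over $j$. ∎

Let $z_0=e^{-1/e}$, and define
$$a_j=\frac{(j+1)^{j-1}e^{-j}}{j!},\qquad p_j=a_jz_0^{j+1}.$$
Then $(p_j)_{j\ge0}$ is the law of the number of nonroot vertices in a Galton–Watson tree with $\mathrm{Poi}(1/e)$ offspring. It has mean $1/(e-1)$ and variance $e^2/(e-1)^3$. Consequently
$$\sum_{j\ge0}p_j=1,\qquad\sum_{j\ge1}(j^2-1)p_j=1.487\ldots<1.49.\tag{1}$$

**Lemma 10.** *We have $t_j\le1$ for all $j$. For $0<j<n$,*
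$$t_j\le(1-1/n)^{n-1},\tag{2}$$
$$t_j\le\frac{(j+1)^{j-1}}{j!}\bigl(\lambda e^{-\lambda(n-j)/d}\bigr)^j,\tag{3}$$
$$t_j\le a_j\Bigl(1+\frac{j^2-1}d\Bigr)\Bigl(1-\frac jn\Bigr)^{-1/2}.\tag{4}$$

*Proof.* Let $r_j=j^je^{-j}/j!$. Both $r_{j+1}/r_j$ and $\sqrt j\,r_j$ are increasing in $j$, and
$$\max_{0\le y\le1}\binom njy^j(1-y)^{n-j}=\frac{r_jr_{n-j}}{r_n}.$$
Put $y=1-q^j$. Since $c_j\le y^j$, we get $t_j\le r_jr_{n-j}/r_n\le1$. For $0<j<n$, log-convexity of $(r_j)$ shows that this bound is largest at $j=1$. This gives (2).

We use Abel's classical formula (see [PS02]). For $\alpha,\beta\ge0$, the set of points in $[0,\infty)^j$ whose $i$th smallest coordinate is at most $\alpha+(i-1)\beta$ for every $i$ has volume $\alpha(\alpha+j\beta)^{j-1}$.

Taking $\alpha=\beta=1-q$ gives $c_j\le(j+1)^{j-1}(1-q)^j$. Since $n(1-q)\le\lambda$, this proves (3).

Next take $\beta=y(1-y)/j$ and $\alpha=y-(j-1)\beta$. This choice is admissible because
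$$q^i-q^j\ge(j-i)q^j(1-q)\ge(j-i)\beta.$$
As $\alpha=\frac yj(1+(j-1)y)$ and $\alpha+j\beta\le y(1+1/j)$, we obtain
$$t_j\le\frac{(j+1)^{j-1}}{j^j}\binom njy^j(1-y)^{n-j}\bigl(1+(j-1)y\bigr).$$
Moreover,
$$\binom njy^{j+1}(1-y)^{n-j}\le\frac{j+1}d\cdot\frac{r_{j+1}r_{n-j}}{r_{n+1}}\le\frac{j+1}d\cdot\frac{r_jr_{n-j}}{r_n}.$$
Together with $r_{n-j}/r_n\le(1-j/n)^{-1/2}$, these bounds give (4). ∎

**Proposition 11.**

(a) *If $d\ge2$ and $\mu\ge d/e+2$, then $\sup_{\lambda\ge0}\Psi_1(\lambda)<1$.*

(b) *If $d$ is large and $\mu\ge d/e-1$, then $\sup_{\lambda\ge1.1}\Psi_1(\lambda)<1$.*

*Proof.* Since $\Psi_1$ decreases in $\mu$, we may assume equality in each hypothesis on $\mu$.

(b) Let $\zeta=1.1e^{-0.1}<1$. By (3), $\limsup_{d\to\infty}\sup_{\lambda\ge1.1}t_j\le a_j\zeta^j$ for each fixed $j$. Also $t_j\le1$ and $z\to z_0<1$. By dominated convergence,
$$\limsup_{d\to\infty}\ \sup_{\lambda\ge1.1}\Psi_1(\lambda)\le\sum_jp_j\zeta^j<1.$$

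(a) First suppose that $d\le12$. Take $m=1/2$ if $d\le8$ and $m=2/5$ if $9\le d\le12$. By (2), $t_j\le m$ for $0<j<n$. With $z_*=1/(1+\sqrt m)$, we also have $t_n\le1\le m/(1-z_*)$. Therefore
$$\sum_jt_jz_*^{j+1}\le z_*+\frac{mz_*^2}{1-z_*}=1.$$
It suffices to check that $z<z_*$, which means $C>\log(1+\sqrt m)$. For $d\le8$ we have $C>.549$, while the logarithm is below $.535$. For $9\le d\le12$ we have $C>.493$, while the logarithm is below $.491$.

Now let $d\ge13$. Put $\epsilon=1/(d+1)$ and $\kappa=2-1/e$. Then $z=z_0e^{-\kappa\epsilon}$ and $n\epsilon\ge6/7$. For $j\le.9n$, convexity gives
$$(1-j/n)^{-1/2}\le10^{j/(1.8n)}\le e^{\kappa\epsilon j}.$$
By (1) and (4), these indices contribute at most $1+1.49/d$ to $e^{\kappa\epsilon}\Psi_1(\lambda)$.

For the remaining indices, use $t_j\le1/2$ for $j<n$ and $t_n\le1/(2(1-z_0))$. Their contribution is at most
$$e^{-.9\kappa n\epsilon}\,\frac{z_0^{1+.9n}}{2(1-z_0)}\le.32\,e^{-.33n}\le.09\epsilon,$$
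where the last step uses $n\ge12$. Since $\epsilon\le1/14$,
$$e^{\kappa\epsilon}\Psi_1(\lambda)\le1+1.58\epsilon+1.61\epsilon^2<1+1.63\epsilon+1.33\epsilon^2\le e^{\kappa\epsilon}.$$
These bounds do not depend on $\lambda$, which proves (a). ∎

Proposition 11(a) and Lemma 8 with $\lambda_0=0$ prove the recurrence half of Theorem 2.

### 3.3. A deeper bootstrap

With enough levels, the bootstrap works at every positive density once $\lambda$ is large.

**Lemma 12.** *There is $\epsilon=\epsilon(d,L)>0$ such that*
$$\Psi_L(\lambda)\le(L+1)e^{-CL}+2^{d^L}e^{-\epsilon\lambda}.$$

*Proof.* For $w\in I\cup D$, let $D(w)=D\cap\mathbb T_d(w)$. For nonempty $A\subseteq D$, define
$$\phi(A)=\sum_{u\in A}\ \sum_{u'\in(D\cup\{\rho\})\setminus A}d^{\,1-\mathrm{dist}(u,u')}.$$
The summand is the probability that a frog from $u$ ends at $u'$. Thus $\phi(D(w))=1$ for every $w$.

We claim that $\phi(A)>1$ for every other $A$. Choose a deepest $w$ such that $D(w)$ meets both $A$ and its complement. Then $k$ children $w'$ of $w$ have $D(w')\subseteq A$, where $1\le k\le d-1$, and the other children have $D(w')\cap A=\emptyset$.

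Let $h$ be the probability that a non-backtracking walk leaving $w$ through its parent ends in $A$. The pairs $(u,u')$ whose geodesic passes through $w$ contribute
$$\frac{k(d-k)+k(1-h)+(d-k)h}d\ge1.$$
If $h>0$, the pairs $(u,\rho)$ with $u\in A\setminus D(w)$ contribute a further positive amount. If $h=0$, then $A\subseteq D(w)$. In that case $k\ge2$, and the displayed quantity is $k(d+1-k)/d>1$. This proves the claim.

Suppose that $Y=0$ and that $A\ni u_0$ is the set of woken sites in $D$. Then no frog from $A$ ends outside $A$, an event of probability $e^{-\lambda\phi(A)}$. By the claim, the sets not of the form $D(w)$ contribute at most $2^{d^L}e^{-\epsilon\lambda}$ to $\Psi_L(\lambda)$.

There remain $L+1$ sets $A=D(w)$ containing $u_0$. For such a set, all ancestors of $A$ in $I$ are woken, and none of their frogs may end outside $A$. In each of the $L$ generations of $I$, the number of frogs on these ancestors that would do so is Poisson with mean at least $C$. Each such set therefore contributes at most $e^{-CL}$. ∎

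*Proof of Theorem 3.* By Lemma 12, we can choose $L$ and $\lambda_0$ so that $\Psi_L(\lambda)\le1/2$ whenever $\lambda\ge\lambda_0$ and $\mu\ge\mu_c/2$. Take $J$ and $\epsilon$ from Lemma 5(b) for the pair $\lambda_0+1>\lambda_0$.

Suppose that the model is recurrent at $\mu_c$. Then $W=\infty$ a.s. by Lemma 6(c). Define $W_n$ like $W$, but with sleeping frogs only on the first $n$ generations. Since $W_n\uparrow W$, some $n$ satisfies $\mathbf P[W_n>J]>1-\epsilon$.

This probability is continuous in $\mu$, because it involves only finitely many Poisson counts. The inequality thus persists at some $\mu\in(\mu_c/2,\mu_c)$. At that density $W\succeq_{\rm pgf}\mathrm{Poi}(\lambda_0)$, and Lemma 8 gives recurrence. This contradicts the definition of $\mu_c$. By the zero–one law, the model is transient at $\mu_c$. ∎

## 4. Locating the critical density

### 4.1. Responses and their recursion

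A *response* is a random nondecreasing integer sequence $(F(k))_{k\ge0}$ with $F(0)=0$. Stopping times for $F$ refer to its natural filtration.

Fix a nonroot vertex $v$. Kill frogs when they reach generation $n$ of $\mathbb T_d(v)$, before they wake anything there, and stop them when they reach the parent of $v$. Add frogs at $v$ one at a time, each time running the model until no frog can move. Let $F_n(k)$ be the number stopped at the parent after $k$ additions. In particular, $F_0\equiv0$.

Given a response $F$, take independent copies $F^{(1)},\dots,F^{(d)}$, a copy of $N$, and rate-one Poisson processes $\Pi_0,\dots,\Pi_d$, all independent. Define
$$X(t)=N+\sum_{i=1}^dF^{(i)}(\Pi_i(t))-\sum_{i=0}^d\Pi_i(t),\qquad T_k=\inf\{t:X(t)\le-k\},$$
and set $\mathcal RF(k)=\Pi_0(T_k)$ for $k\ge1$. The operator $\mathcal R$ is monotone for pointwise domination under a coupling. We have
$$F_{n+1}\overset d=\mathcal RF_n.$$

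To see this, recall that the number of visits to a vertex depends on the frogs' paths but not on the order of their moves. At each ring of $\Pi_0$, send a frog from $v$ to its parent. At each ring of $\Pi_i$ with $i\ge1$, send one to the $i$th child, and run that subtree to completion while holding returning frogs at $v$. After $k$ additions there are $k+X(t)$ frogs waiting at $v$, and the procedure ends at time $T_k$.

Let $\mathcal F_t$ be generated by $N$ and by the variables $\Pi_i(s)$ and $F^{(i)}(\Pi_i(s))$ for $s\le t$. Let
$$B(t)=\#\{i\ge1:\Pi_i(t)=0\}$$
be the number of unvisited children. It decreases by one at rate $B(t)$. The following observation will be used several times.

**Fact 13.** *If $T$ is an $(\mathcal F_t)$-stopping time, then conditional on $N$, all the clocks and the other responses, $\Pi_i(T)$ is a stopping time for $F^{(i)}$.*

Indeed, before the $(k+1)$st ring of $\Pi_i$, only $F^{(i)}(1),\dots,F^{(i)}(k)$ have been observed.

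**Lemma 14.** *Let $\alpha<\infty$ and $0\le\beta<1$. Suppose that each $F_n$ is dominated by a response $F$ satisfying $\mathbf EF(K)\le\alpha+\beta\mathbf EK$ for all integrable stopping times $K$. Then the frog model is transient.*

*Proof.* Kill frogs at depth $n+1$ in $\mathbb T_d$. The number of visits to the root is then dominated by $\sum_{i=1}^d\Pi_i(T)$, where $T$ is the first time that $\sum_{i=1}^d\bigl(F^{(i)}(\Pi_i(t))-\Pi_i(t)\bigr)=-1$. By Fact 13,
$$d\,\mathbf E[T\wedge t]\le1+d\alpha+\beta d\,\mathbf E[T\wedge t].$$
Thus the expected number of visits is at most $(1+d\alpha)/(1-\beta)$. Let $n\to\infty$ and apply monotone convergence. ∎

### 4.2. A short proof of transience

**Proposition 15.** *Let $1\le m\le d-2$. For any law of $N$, the frog model is transient if*
$$\mu\le\ell(d,m):=\Bigl(1-\frac1{d-m}\Bigr)\,m\sum_{i=m+1}^d\frac1i.$$

*Proof.* Put $\beta=1/(d-m)$ and $h=\sum_{i=m+1}^d1/i$. By Lemma 14, it suffices to show that
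$$\mathbf EF_n(K)\le1-\beta+\beta\,\mathbf EK\tag{5}$$
for every $n$ and every integrable stopping time $K\ge1$. This is clear for $n=0$.

Assume (5) for $F_n$. Let $K\ge1$ be an integrable stopping time for $\mathcal RF_n$, and let $T=T_K\wedge t$. This is an $(\mathcal F_t)$-stopping time, and $X(T)\ge-K$. Fact 13 and (5) give
$$(d+1)\mathbf ET\le\mathbf EK+\mu+(1-\beta)\mathbf E[d-B(T)]+\beta d\,\mathbf ET.$$
Since $B$ spends mean time $1/i$ in state $i$,
$$\mathbf E[d-B(T)]=\mathbf E\int_0^TB(s)\,ds\le m\,\mathbf ET+\sum_{i=m+1}^d\frac{i-m}i=m\,\mathbf ET+d-m-mh.$$
Using $d+1-\beta d-(1-\beta)m=1/\beta$, we conclude that
$$\mathbf ET\le1-\beta+\beta\,\mathbf EK+\beta\bigl(\mu-\ell(d,m)\bigr).$$
Let $t\to\infty$. As $\mathbf E\Pi_0(T_K)=\mathbf ET_K$, this proves (5) for $F_{n+1}$. ∎

For example, $\ell(5,2)=47/45>1$, so one frog per site on $\mathbb T_5$ is transient.

*Proof of Theorem 2.* Recurrence was proved in Section 3.2. The transience statement is vacuous for $d=2$. For $3\le d\le7$, the values
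$$\ell(3,1)=\tfrac5{12},\quad\ell(4,1)=\tfrac{13}{18},\quad\ell(5,2)=\tfrac{47}{45},\quad\ell(6,2)=\tfrac{57}{40},\quad\ell(7,2)=\tfrac{306}{175}$$
each exceed $d/e-1$.

For $d\ge8$, let $m$ be the integer nearest to $d/e$, and put $y=1-m/d\in[.569,.695]$. The trapezoid rule gives
$$m\log(d/m)-y/2\le mh\le m\log(d/m)\le d/e.$$
Taylor's theorem gives $m\log(d/m)\ge d/e-1/(8(d/e-1/2))\ge d/e-.052$. Hence
$$\ell(d,m)\ge\frac de-.052-\frac y2-\frac1{ey}>\frac de-1.\qquad∎$$

### 4.3. The recursion near its critical point

From now on, $N$ is sub-Poisson, $d/e-1\le\mu\le d/e+2$, and $d$ is large. Constants $c>0$ and implied constants do not depend on $d$, on the law of $N$, or on the response. Write $Y=O_*(h)$ if $\|Y\|_p=O(h)$ for each fixed $p<\infty$. The sub-Poisson condition gives $\sigma^2\le\mu$ and $N-\mu=O_*(\sqrt d)$, along with the usual Poisson tail bounds.

For $\lambda\in[0,1.2]$, let $x=x(\lambda)$ be the positive zero of the concave function
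$$f(t)=1/e+\lambda(1-e^{-t})-t.$$
Then $1/e\le x\le1.6$ and $f'(x)\le1.2e^{-1/e}-1<-.16$. Also $|f'|\le1$ on $[0,\infty)$, and $f(\lambda)=1/e-\lambda e^{-\lambda}$. It follows that, for $t\ge0$,
$$|f(t)|\ge c|t-x|,\qquad .3\le x'(\lambda)\le6,\qquad x(1)=1,\qquad x(\lambda)-\lambda\ge c(\lambda-1)^2.\tag{6}$$

We sandwich $\mathcal R$ between two operators that discard the rare event that too few children are visited. Define
$$\tau=\inf\{t:B(t)\le3d/4\},\qquad\mathcal E=\{\tau\le T_1\},$$
$$S=S_1=\inf\{t\ge\tau:X(t)<0\},\qquad S_{k+1}=\inf\{t>S_k:X(t)<X(S_k)\}.$$
For $k\ge1$, set
$$\mathcal R^+F(k)=\Pi_0(S_k),\qquad\mathcal R^-F(k)=\mathbf 1_{\mathcal E}\,\Pi_0(S_k).$$
We have $S_k\ge T_k$, with equality on $\mathcal E$. Thus $\mathcal R^-F\le\mathcal RF\le\mathcal R^+F$. By monotonicity of $\mathcal R$, the response $F_n$ lies between the iterates $F_n^\pm=(\mathcal R^\pm)^nF_0$.

Fix the constants $\theta=e^{-8}/20$, $\gamma=\theta/20$ and $A=2/\gamma$. Call a response $F$ *regular* if
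$$\mathbf Ee^{F(1)}\le e^8,\qquad\mathbf E\bigl[e^{F(k+1)-F(k)}\mid F(1),\dots,F(k)\bigr]\le1+A/d\quad(k\ge1).$$
Its *mean* is $\lambda=\mathbf EF(1)$. We also write
$$\delta_k=\mathbf E[F(k+1)-F(k)\mid F(1),\dots,F(k)],$$
so that $\delta_k\le A/d$ for a regular response.

**Lemma 16.** *If $F$ is regular with mean $\lambda\le1.2$, then $\mathcal R^\pm F$ are regular. Moreover, for $t\ge2$, $u\ge0$ and $k\ge1$,*
$$\mathbf P[\mathcal E^c]\le e^{-cd},\qquad\mathbf P[S>t]\le2e^{-\gamma dt},\qquad\mathbf Ee^{\Pi_i(S)}\le e^8,\tag{7}$$
$$\mathbf E\bigl[e^{\Pi_0(S_k+u)-\Pi_0(S_k)};\,S_{k+1}>S_k+u\bigm|\mathcal F_{S_k}\bigr]\le e^{-\gamma du}.\tag{8}$$

*Proof.* On $\mathcal E^c$, either $B(1/3)>3d/4$ or $\sum_{i=0}^d\Pi_i(1/3)>N$. Both events are exponentially unlikely, since $e^{-1/3}<3/4$ and $1/3<1/e$.

Regularity gives
$$\mathbf Ee^{\theta F(1)}\le1+\theta\lambda+\theta^2e^8\le1+1.25\theta,$$
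and hence $\mathbf Ee^{\theta F(k)}\le e^{1.25\theta}(1+A/d)^k$. By independence, for $t\ge2$,
$$\mathbf P[X(t)\ge0]\le\mathbf Ee^{\theta X(t)}\le\exp\bigl(\theta d(.4+1.25-.9t)\bigr)\le e^{-\gamma dt}.$$
Also $\mathbf P[\tau>t]\le2^de^{-3dt/4}\le e^{-dt/4}$. These two bounds give the tail estimate for $S$. Cauchy–Schwarz with the martingale $\exp(2\Pi_i(t)-(e^2-1)t)$ then yields $\mathbf Ee^{\Pi_i(S)}\le(\mathbf Ee^{7S})^{1/2}\le e^8$.

After time $\tau$, the drift of $e^{\theta X(t)+\Pi_0(t)}$ divided by its current value is at most
$$e+A+e^{-\theta}\bigl(1.25\theta B(t)-d(e^\theta-1)\bigr)\le e+A-e^{-\theta}\theta d/16\le-\gamma d.$$
So $e^{\theta X(t)+\Pi_0(t)+\gamma dt}$ is a supermartingale from time $S_k$ onward. Since $X(t)\ge X(S_k)$ on $[S_k,S_{k+1})$, we obtain (8).

Finally, $e^{\Pi_0(t)}$ has drift $(e-1)e^{\Pi_0(t)}$. Integrating (8) gives
$$\mathbf E\bigl[e^{\Pi_0(S_{k+1})-\Pi_0(S_k)}\mid\mathcal F_{S_k}\bigr]\le1+\frac{e-1}{\gamma d}\le1+\frac Ad.$$
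As $\mathcal E\in\mathcal F_{S_1}$, both $\mathcal R^+F$ and $\mathcal R^-F$ are regular. ∎

By (7), replacing $\mathcal R^+$ with $\mathcal R^-$ changes each estimate in the next two lemmas by an exponentially small amount. We therefore give the proofs for $\mathcal R^+$.

**Lemma 17.** *Let $F$ be regular with mean $\lambda\le1.2$. Then $\mathcal R^\pm F$ has mean $x(\lambda)+O(1/d)$. The law of $\mathcal R^\pm F(1)$ is within $O(d^{-1/2})$ of $\mathrm{Poi}(x(\lambda))$ in total variation.*

*Proof.* Define the mean-zero martingales
$$M(t)=e^tB(t)-d,$$
$$Z(t)=N-\mu+\sum_{i\ge1:\,\Pi_i(t)\ge1}\bigl(F^{(i)}(1)-\lambda\bigr)-\sum_{i=0}^d(\Pi_i(t)-t).$$
Let
$$G(t)=\sum_{i\ge1:\,\Pi_i(t)\ge1}\bigl(F^{(i)}(\Pi_i(t))-F^{(i)}(1)\bigr)$$
count the returns caused by repeat visits. Then
$$X(t)=\mu+\lambda(d-B(t))-(d+1)t+Z(t)+G(t).\tag{9}$$

The Doob and Marcinkiewicz–Zygmund inequalities give $\sup_{s\le t}(|M(s)|+|Z(s)|)=O_*(e^t\sqrt d)$. Regularity gives $\mathbf Ee^{G(t)}\le e^{At}$. Combining these with (7), we see that optional stopping applies at $S$, and that
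$$M(S),\,Z(S)=O_*(\sqrt d),\qquad G(S)=O_*(1).$$
Also $X(S)=-1$ on $\mathcal E$, and $|X(S)|\le\sum_i\Pi_i(S)$ always. So each moment of $X(S)+1$ is exponentially small.

Substituting $B(S)=e^{-S}(d+M(S))$ in (9) gives
$$d\,f(S)=-Z(S)+\lambda e^{-S}M(S)+O_*(1).\tag{10}$$
By (6), $S-x=O_*(d^{-1/2})$. The total variation bound follows because $\mathbf E|\Pi_0(S)-\Pi_0(x)|=\mathbf E|S-x|$.

The mean of $\mathcal R^+F$ is $\lambda'=\mathbf ES$. Put $\xi=S-\lambda'=O_*(d^{-1/2})$. Expanding $e^{-\xi}$ to second order gives
$$\mathbf EB(S)=e^{-\lambda'}(d+\Gamma)+O(d^{-1/2}),\qquad\Gamma=\tfrac d2\,\mathbf E\xi^2-\mathbf E[\xi M(S)]=O(1).$$
Taking expectations in (9) at time $S$ now yields
$$-d\,f(\lambda')=\mu-\frac de+1-\lambda'-\lambda e^{-\lambda'}\Gamma+\mathbf EG(S)+O(d^{-1/2}).\tag{11}$$
The right side is $O(1)$, so $\lambda'=x+O(1/d)$ by (6). ∎

It remains to evaluate the right side of (11) when $\lambda$ is close to $1$. Let $b=e/(e-1)$. Call a response *$a$-critical* if
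$$|\lambda-1|\le ad^{-1/2},\qquad|\mathrm{Var}\,F(1)-1|\le ad^{-1/2},\qquad\|\delta_k-b/d\|_2\le akd^{-3/2}\quad(k\ge1).$$

**Lemma 18.** *Fix $a$, and let $F$ be regular with $|\lambda-1|\le ad^{-1/2}$. Implied constants here may depend on $a$.*

(i) *The responses $\mathcal R^\pm F$ are $a'$-critical, where $a'$ depends only on $a$.*

(ii) *If $F$ is $a$-critical, then $\mathcal R^\pm F$ has mean*
$$x(\lambda)+\frac bd(\mu-\mu_*)+O(d^{-3/2}).$$

*Proof.* Both $x$ and $\lambda'$ equal $1+O(d^{-1/2})$. Also $f'(x)=-1/b+O(d^{-1/2})$ and $B(S)=d/e+O_*(\sqrt d)$.

(i) Since $\mathbf E(\Pi_0(S)-S)^2=\lambda'$ and $\|\xi\|_2=O(d^{-1/2})$, we have $\mathrm{Var}\,\Pi_0(S)=1+O(d^{-1/2})$.

The quantity $\delta_k$ for $\mathcal R^+F$ is a conditional expectation of
$$D_k=\mathbf E[S_{k+1}-S_k\mid\mathcal F_{S_k}].$$
By (8), conditional on $\mathcal F_{S_k}$, the variable $d(S_{k+1}-S_k)$ has a uniformly exponential tail. The process $B$ jumps at rate at most $d$. By Cauchy–Schwarz,
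$$\|B(S_k)-B(S_{k+1})\|_2=O(1),\qquad\mathbf E\Bigl[\int_{S_k}^{S_{k+1}}\bigl(B(S_k)-B(t)\bigr)dt\Bigm|\mathcal F_{S_k}\Bigr]=O(1/d).$$

The process $X$ has drift $\lambda B(t)-d+O(1)$, and it falls by exactly one between $S_k$ and $S_{k+1}$. Optional stopping gives
$$1=(d-\lambda B(S_k))D_k+O(1/d).$$
Here $d-\lambda B(S_k)\ge d/10$ and $\|B(S_k)-d/e\|_2=O(\sqrt d+k)$. Hence $\|D_k-b/d\|_2=O(kd^{-3/2})$, proving (i).

(ii) We first compute $\mathbf EG(S)$. By Fact 13,
$$\mathbf EG(S)=\sum_{i=1}^d\sum_{k\ge1}\mathbf E\bigl[\delta_k^{(i)};\,\Pi_i(S)>k\bigr].$$
By (7), $\Pi_i(S)$ has an exponential tail. So by Cauchy–Schwarz, replacing every $\delta_k^{(i)}$ with $b/d$ causes a total error of $O(d^{-1/2})$. Since $\sum_{i=1}^d\mathbf E(\Pi_i(S)-1)^+=d\lambda'-d+\mathbf EB(S)$, we obtain
$$\mathbf EG(S)=b/e+O(d^{-1/2}).\tag{12}$$

We next compute $\Gamma$. Let $\Lambda(t)=Z(t)-\lambda e^{-x}M(t)$, which is a martingale. Linearizing (10) at $x$ and using $\lambda'=x+O(1/d)$ gives
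$$\xi=\frac bd\Lambda(S)+O_*(1/d).$$
The predictable brackets $\langle\Lambda\rangle_t$ and $\langle\Lambda,M\rangle_t$ have derivatives $O(de^{2t})$, and $S-x=O_*(d^{-1/2})$. Therefore replacing $S$ with $x$ changes $\mathbf E\Lambda(S)^2$ and $\mathbf E[\Lambda(S)M(S)]$ by $O(\sqrt d)$.

At the deterministic time $x$,
$$\Lambda(x)=N-\mu-(\Pi_0(x)-x)+\sum_{i=1}^d(Y_i-\mathbf EY_i),$$
where
$$Y_i=F^{(i)}(1)\mathbf 1\{\Pi_i(x)\ge1\}-\Pi_i(x).$$
The $Y_i$ are independent and vanish when $\Pi_i(x)=0$. By the definition of $x$, we have $\mathbf EY_i=-1/e$. Since $F$ is $a$-critical,
$$\mathbf EY_i^2=(1-e^{-x})\mathbf EF(1)^2-2\lambda x+x+x^2=2-2/e+O(d^{-1/2}).$$
It follows that
$$\mathbf E\Lambda(x)^2=\sigma^2+d(2-2e^{-1}-e^{-2})+O(\sqrt d),\qquad\mathbf E[\Lambda(x)M(x)]=d/e.$$
Consequently
$$\Gamma=\frac{b^2}2\Bigl(\frac{\sigma^2}d+2-\frac2e-\frac1{e^2}\Bigr)-\frac be+O(d^{-1/2}).\tag{13}$$

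Because $b(1+1/e)=b^2(1-e^{-2})$, equations (12) and (13) give
$$\frac\Gamma e-\mathbf EG(S)=\frac{b^2}{2e}\Bigl(\frac{\sigma^2}d-\frac2e+\frac1{e^2}\Bigr)+O(d^{-1/2})=\mu_*-\frac de+O(d^{-1/2}).$$
The right side of (11) is thus $\mu-\mu_*+O(d^{-1/2})$. Its left side is $d(\lambda'-x)/b+O(d^{-1/2})$. This proves (ii). ∎

*Proof of Theorem 4.* If $\mu<d/e-1$, then $\mu<\mu_*$. If $\mu>d/e+2$, then $\mu>\mu_*$, because $\sigma^2\le\mu$. Theorem 2 covers both cases, so we may work under the assumptions of this subsection.

Fix a sign, and let $\lambda_n$ be the mean of $F_n^\pm$. Thus $\lambda_0=0$. As long as $\lambda_0,\dots,\lambda_n\le1.2$, Lemmas 16 and 17 show that the responses are regular and that
$$\lambda_{n+1}=x(\lambda_n)+O(1/d).\tag{14}$$

Suppose in addition that $|\lambda_n-1|\le ad^{-1/2}$ for a fixed $a$. Then $n\ge1$, and (6) and (14) give $|\lambda_{n-1}-1|=O_a(d^{-1/2})$. Applying Lemma 18(i) to $F_{n-1}^\pm$ and then Lemma 18(ii) to $F_n^\pm$, we get
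$$\lambda_{n+1}=x(\lambda_n)+\frac bd(\mu-\mu_*)+O_a(d^{-3/2}).\tag{15}$$

*Transience.* Let $\mu\le\mu_*-K_0d^{-1/2}$, and use the sign $+$. We show by induction that $\lambda_n\le1$. If $\lambda_n\le1-d^{-1/2}$, then (6) and (14) give
$$\lambda_{n+1}\le1-.3d^{-1/2}+O(1/d)\le1.$$
Otherwise (15) applies with $a=1$. Since $x(\lambda_n)\le1$, it gives $\lambda_{n+1}\le1$ if $K_0$ is large enough.

Every $F_n^+$ is therefore regular with mean at most $1$. Hence $\mathbf EF_n^+(K)\le1+(A/d)\mathbf EK$ for all stopping times $K$, and Lemma 14 gives transience.

*Recurrence.* Let $\mu\ge\mu_*+K_0d^{-1/2}$, and use the sign $-$. By (6) and (14), there is a constant $a$ such that $\lambda_{n+1}\ge\lambda_n+1/d$ whenever $|\lambda_n-1|>ad^{-1/2}$. For the remaining $n$, equation (15) gives $\lambda_{n+1}\ge\lambda_n+d^{-3/2}$ if $K_0$ is large enough. So there is a first $n$ with $\lambda_n>1.2$.

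By Lemma 17, $F_n^-(1)$ is within $O(d^{-1/2})$ in total variation of a Poisson variable with mean at least $1.2-O(1/d)$. With probability $1-1/d$, the first frog in the definition of $F_n$ performs a confined walk, and then $F_n(1)\le V$. Lemma 6(a) now shows that for each fixed $j$,
$$\mathbf P[W>j]\ge\mathbf P[\mathrm{Poi}(1.2)>j]-o(1)\qquad\text{as }d\to\infty,$$
uniformly in the law of $N$. By Lemma 5(b), $W\succeq_{\rm pgf}\mathrm{Poi}(1.1)$ for large $d$. Proposition 11(b) and Lemma 8 give recurrence. ∎

*Proof of Theorem 1.* Let $N\sim\mathrm{Poi}(\mu)$ with $d/e-1\le\mu\le d/e+2$. Then $e\sigma^2/d=1+O(1/d)$, so
$$\mu_*=\frac de-\frac1{2e(e-1)}+O(1/d).$$
The result follows from Theorem 4. ∎
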